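\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\FA}{\mathfrak A}
\newcommand{\FB}{\mathfrak B}
\newcommand{\FC}{\mathfrak C}
\newcommand{\FM}{\mathfrak M}
\newcommand{\bEz}{\overline{\mathcal E^0}}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\ld}{\lambda}
\newcommand{\sm}{\sigma}
\newcommand{\sk}{{\rm sink}}

\begin{document}

\title{A characterization of AF labeled graph $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

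\begin{abstract}
Jeong, Kang and Kim gave one necessary and one sufficient condition for a labeled graph $C^*$-algebra to be approximately finite dimensional (AF). We give a condition that is both: the labeled space has no branched loop modulo any hereditary saturated family. Equivalently, the algebra has stable rank one and trivial $K_1$-group. No set-finiteness is assumed, and the result holds for the $C^*$-algebra of any partially defined local homeomorphism of a second countable, locally compact, totally disconnected space. We then construct a simple AF labeled graph $C^*$-algebra whose labeled space has a repeatable path, which answers a question of Jeong, Kang and Kim in the negative. We also show that a simple labeled graph $C^*$-algebra is AF, purely infinite, or stably isomorphic to the crossed product of a Cantor minimal system.
\end{abstract}

\maketitle

\section{Introduction}

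Kumjian, Pask and Raeburn \cite{KPR} proved that a graph $C^*$-algebra $C^*(E)$ is approximately finite dimensional (AF) exactly when $E$ has no loops, and that a simple graph $C^*$-algebra is either AF or purely infinite. The $C^*$-algebras $C^*(E,\CL,\CB)$ of labeled spaces, introduced by Bates and Pask \cite{BP}, form a much larger class. It includes ultragraph algebras, algebras of shift spaces, and crossed products of Cantor minimal subshifts \cite{JKKP}, and neither theorem extends to it as it stands.

The AF problem for this class was taken up by Jeong, Kang and Kim \cite{JKK}. They worked with set-finite and receiver set-finite labeled spaces over the smallest suitable accommodating set $\bEz$, and compared four conditions that agree for ordinary graphs.
\begin{enumerate}
\item[(a)] For each $A\in\bEz$ and $K\geq1$, there is a bound on the number of paths of length between $1$ and $K$, each beginning and ending in $A$, that can be concatenated in $E$.
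\item[(b)] No labeled path $\af$ is \emph{repeatable}, that is, has all its powers $\af^n$ in $\CL^*(E)$.
\item[(c)] $C^*(E,\CL,\bEz)$ is AF.
\item[(d)] There is no \emph{loop}, that is, no labeled path $\af$ with $A\subset r(A,\af)$ for some nonempty $A\in\bEz$.
\end{enumerate}
They proved (a) $\Rightarrow$ (c) $\Rightarrow$ (d) and (a) $\Rightarrow$ (b) $\Rightarrow$ (d), and showed that (b) does not imply (c). They asked whether (c) implies (b) \cite[Remark 4.1]{JKK}, and proved this under an extra hypothesis on ideals.

Later work has settled related questions. AF-embeddability was studied by Jeong and Park \cite{JP} for labeled graphs, by Schafhauser \cite{Sch} for compact topological graphs, and by Lima \cite{Li} for surjective local homeomorphisms of totally disconnected spaces. For homeomorphisms of totally disconnected spaces, criteria for the crossed product to be AF go back to Putnam \cite{Pu} and Poon \cite{Po}; a recent form is \cite[Theorem 3.2]{Ra}. To our knowledge, no necessary and sufficient condition for a labeled graph $C^*$-algebra to be AF has been available.

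We give such a condition. For $A\in\CB$ and a finite set $F$ of labels, put $r(A,F)=\bigcup_{a\in F}r(A,a)$. We call $(A,F)$ a \emph{branched loop modulo} a hereditary saturated family $\CH\subset\CB$ if $A\notin\CH$ and $A\setminus r(A,F)\in\CH$. Our results are the following.

\begin{thm}[Theorem \ref{thm-main}]\label{intro-main}
Let $(E,\CL,\CB)$ be a weakly left-resolving labeled space, with $\CB$ countable and closed under relative complements. The following are equivalent:
\begin{enumerate}
\item[(i)] $C^*(E,\CL,\CB)$ is AF;
\item[(ii)] $C^*(E,\CL,\CB)$ has stable rank one and trivial $K_1$-group;
\item[(iii)] there is no branched loop modulo any hereditary saturated family;
\item[(iv)] $p_A$ lies in the ideal generated by $p_{A\setminus r(A,F)}$, for all $A\in\CB$ and all finite $F$.
\end{enumerate}
\end{thm}

This contains the three main theorems of \cite{JKK} (Remark \ref{rmk-JKK}). In the setting of that paper, (iii) becomes a statement about lengths of paths in $E$ (Proposition \ref{prop-explicit}). We deduce Theorem \ref{intro-main} from a result on Deaconu--Renault algebras.

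\begin{thm}[Theorem \ref{thm-dyn}]\label{intro-dyn}
Let $\sm:U\to X$ be a local homeomorphism defined on an open subset $U$ of a second countable, locally compact, totally disconnected space $X$. Then $C^*(X,\sm)$ is AF if and only if, for each compact open $D\subset U$, every orbit that meets $D$ also meets $D\setminus\sm(D)$.
\end{thm}

\begin{thm}[Example \ref{ex-main}]\label{intro-ex}
There are two labeled graphs without sinks or sources, satisfying all the standing assumptions of \cite{JKK}, for which $C^*(E,\CL,\bEz)$ is simple and AF. The first has a repeatable path. The second has none, but fails {\rm(a)}.
\end{thm}

\begin{thm}[Theorem \ref{thm-simple}]\label{intro-simple}
A simple $C^*$-algebra of the kind in Theorem \ref{intro-main} or \ref{intro-dyn} is AF, purely infinite, or stably isomorphic to the crossed product of a minimal homeomorphism of the Cantor set.
\end{thm}

By Theorem \ref{intro-ex}, (c) does not imply (b), and (b) and (c) together do not imply (a). Thus the implications found in \cite{JKK} are the only ones among (a)--(d). Theorem \ref{intro-simple} says that, up to stable isomorphism, Cantor minimal systems account for every failure of the dichotomy of \cite{KPR}; the first such failures were found in \cite{JKKP}. For surjective local homeomorphisms of compact spaces the AF case does not occur, and the remaining dichotomy is due to Carlsen and Thomsen \cite{CT}; see also \cite{GHK}.

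The main work is to prove that the condition is sufficient. In \cite{JKK} it is shown that, under (a), finitely many generators span a finite dimensional algebra. This fails in the examples of Theorem \ref{intro-ex}, so we must perturb the generators. The idea comes from Berg's technique \cite{Be}, which Putnam \cite{Pu} applied to Cantor systems: two edges with similar pasts can be exchanged at a small cost in norm. We prove a version in which only one of the two sets of exchanged edges has to be sparse (Lemma \ref{lem-exchange}), so that it also applies at periodic points. A first exchange removes all short cycles. A second one replaces the past of each point of a marker set by a finite tree, after which the generators lie in an AF algebra. No classification theorem is used.

Section 2 recalls labeled spaces and their description by local homeomorphisms. Section 3 introduces branched loops and shows that they obstruct the AF property. Section 4 proves the characterization, and Section 5 contains the examples and the result on simple algebras.

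\section{Preliminaries}

\subsection{Labeled spaces and their $C^*$-algebras}
A \emph{labeled graph} $(E,\CL)$ is a countable directed graph $E$ with a surjection $\CL$ from $E^1$ onto an alphabet $\CA$. We write $\CL^*(E)$ for the set of labels of paths of positive length, $\epsilon$ for the empty word, and $|\af|$ for the length of a word $\af$. For $A\subset E^0$, let $r(A,\af)$ be the set of end vertices of the paths with label $\af$ that start in $A$. Put $r(\af)=r(E^0,\af)$ and $r(A,\epsilon)=A$. The set of labels of edges starting in $A$ is $\CL(AE^1)$, and the set of sinks in $A$ is $A_\sk$.

Throughout, a \emph{labeled space} $(E,\CL,\CB)$ is a labeled graph together with a countable family $\CB$ of subsets of $E^0$ such that:
\begin{itemize}
\item $\CB$ contains $r(a)$ for $a\in\CA$, and is closed under finite unions, finite intersections, relative complements and the maps $r(\cdot,a)$;
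\item $r(A\cap B,a)=r(A,a)\cap r(B,a)$ for $A,B\in\CB$ and $a\in\CA$ (the space is \emph{weakly left-resolving}).
\end{itemize}
The smallest family with the first property that also contains $A_\sk$ for each of its members $A$ is denoted by $\bEz$. The space is \emph{set-finite} (\emph{receiver set-finite}) if the paths of any given length that start (end) in a given member of $\CB$ carry only finitely many labels. We assume neither property unless we say so.

A set $A\in\CB$ is \emph{regular} if $\CL(BE^1)$ is finite and nonempty for every nonempty $B\in\CB$ with $B\subset A$.

\begin{dfn}[\cite{BP,BCP}]\label{dfn-rep}
The algebra $C^*(E,\CL,\CB)$ is the universal $C^*$-algebra generated by projections $p_A$ ($A\in\CB$) and partial isometries $s_a$ ($a\in\CA$) such that
\begin{enumerate}
\item[(i)] $p_\emptyset=0$, $p_{A\cap B}=p_Ap_B$ and $p_{A\cup B}=p_A+p_B-p_{A\cap B}$;
\item[(ii)] $p_As_a=s_ap_{r(A,a)}$;
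\item[(iii)] $s_a^*s_a=p_{r(a)}$, and $s_a^*s_b=0$ for $a\neq b$;
\item[(iv)] $p_A=\sum_{a\in\CL(AE^1)}s_ap_{r(A,a)}s_a^*$ for regular $A$.
\end{enumerate}
\end{dfn}

If the space is set-finite and $\CB$ contains the sets $A_\sk$, then the regular sets are those without sinks, and this is the algebra of \cite{JKK}. We write $s_\af=s_{\af_1}\cdots s_{\af_n}$ and $s_\epsilon=1$.

It is known that $p_A\neq0$ for $A\ne\emptyset$. The \emph{gauge action} $\gm$ of $\mathbb T$ fixes each $p_A$ and satisfies $\gm_z(s_a)=zs_a$. The \emph{gauge-invariant uniqueness theorem} states that a $*$-homomorphism on $C^*(E,\CL,\CB)$ is injective if it intertwines $\gm$ with a circle action and is nonzero on $p_A$ for all $A\neq\emptyset$. For these facts see \cite{BCP} and \cite[Example 4.2 and Section 6]{CK}.

\subsection{Local homeomorphisms}
By a \emph{system} $(X,\sm)$ we mean a second countable, locally compact, totally disconnected Hausdorff space $X$ with a local homeomorphism $\sm:U\to X$, where $U\subset X$ is open. We fix a partition of $U$ into compact open sets $Z_a$, indexed by a countable alphabet $\CA$, on each of which $\sm$ is injective.

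Put $R_a=\sm(Z_a)$, and let $\tau_a:R_a\to Z_a$ be the inverse of $\sm|_{Z_a}$. For a word $\mu=a_1\cdots a_n$, let $\tau_\mu=\tau_{a_1}\circ\cdots\circ\tau_{a_n}$. Its domain is clopen, and we call its range $Z_\mu$. For finite $F\subset\CA$, put $Z_F=\bigcup_{a\in F}Z_a$ and $\sm_F=\sm|_{Z_F}$. The image of a set under a partially defined map means the image of its intersection with the domain.

The \emph{orbit} of $x$ is the set of all points $\tau_\mu\sm^kx$. A \emph{path} is a finite sequence $x_0,\dots,x_\ell$ with $\sm x_i=x_{i+1}$, and a \emph{line} is such a sequence indexed by $\mathbb Z$. A \emph{cycle} is the forward orbit of a periodic point. By a diagonal argument, a compact subset of $U$ contains a line if and only if it contains arbitrarily long paths.

Let $\FM$ be a $C^*$-algebra containing $C_0(X)$. We say that $v\in\FM$ \emph{implements} a homeomorphism $\rho:V\to V'$ between compact open sets if
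\[
v^*v=1_V,\qquad vv^*=1_{V'},\qquad vfv^*=(f\circ\rho^{-1})1_{V'}\quad(f\in C_0(X)).
\]
Products, adjoints and orthogonal sums then implement compositions, inverses and unions. A \emph{covariant family} for $(X,\sm)$ is a family $\{s_a\}_{a\in\CA}$ in which $s_a$ implements $\tau_a$.

Let $C^*(X,\sm)$ be the $C^*$-algebra of the Deaconu--Renault groupoid \cite{De,Re}
\[
G(X,\sm)=\{(x,m-n,y):\sm^mx=\sm^ny\}.
\]
It is generated by $C_0(X)$ and the covariant family of indicator functions $s_a$ of the sets $\{(x,1,\sm x):x\in Z_a\}$. It has a gauge action $\gm$ that fixes $C_0(X)$ and satisfies $\gm_z(s_a)=zs_a$. The regular representation at a point $x$ annihilates $1_W$ exactly when the orbit of $x$ misses $W$. Hence, for compact open sets $W$ and $W'$,
\begin{equation}\label{eq-orbit}
\begin{gathered}
\text{if $1_W$ lies in the ideal generated by $1_{W'}$,}\\
\text{then every orbit that meets $W$ meets $W'$.}
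\end{gathered}
\end{equation}

We will use two elementary ways of producing AF algebras.

\begin{lem}\label{lem-AF}
Let $\FM$ be a unital $C^*$-algebra.
\begin{enumerate}
\item[(i)] Let $\FB\subset\FM$ be an AF subalgebra, and let $t_1,\dots,t_k\in\FM$ be partial isometries with mutually orthogonal ranges and $t_i^*t_i\in\FB$. Then $\sum_{i,j}t_i\FB t_j^*$ is an AF subalgebra.
\item[(ii)] Let $\{s_a\}$ be a covariant family in $\FM$, and let $D\subset U$ be a compact open set containing no line. Then some AF subalgebra contains $1$, $C_0(X)$ and all the elements $1_Ds_a$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The map $(b_{ij})\mapsto\sum t_ib_{ij}t_j^*$ identifies this algebra with the corner of $M_k(\FB)$ given by ${\rm diag}(t_i^*t_i)$.

(ii) Put $t_\epsilon=1-1_D$ and $t_{a\mu}=1_Ds_at_\mu$. The paths in $D$ have bounded length, and $D$ meets only finitely many $Z_a$. So only finitely many $t_\mu$ are nonzero, and their range projections are orthogonal with sum $1$. Apply (i) with $\FB=C_0(X)+\mathbb C1$. The resulting algebra contains $f=\sum t_\mu(t_\mu^*ft_\mu)t_\mu^*$ for $f\in\FB$, and it contains $1_Ds_a=\sum t_{a\mu}t_\mu^*$.
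\end{proof}

\subsection{The system of a labeled space}
Groupoid models for labeled spaces were constructed in \cite{COP,BCM}. We derive the form we need from Definition \ref{dfn-rep}.

The projections $s_\af p_As_\af^*$ commute and generate an algebra $C_0(X)$, where $X$ is second countable and totally disconnected. Define compact open sets $[A]$ and $Z_a$ by $1_{[A]}=p_A$ and $1_{Z_a}=s_as_a^*$. The $Z_a$ are disjoint. The maps $f\mapsto s_afs_a^*$ and $f\mapsto s_a^*fs_a$ preserve $C_0(X)$, so $s_a$ implements a homeomorphism $\tau_a:[r(a)]\to Z_a$. The inverses of these maps define a system $(X,\sm)$, and
\begin{equation}\label{eq-range}
\sm([A]\cap Z_a)=[r(A,a)],\qquad [A]\subset U\ \text{ if $A$ is regular.}
\end{equation}

Consequently the elements $1_{[A]}$ and $s_a$ of $C^*(X,\sm)$ satisfy the relations of Definition \ref{dfn-rep}. The induced map $C^*(E,\CL,\CB)\to C^*(X,\sm)$ is the identity on $C_0(X)$, so it is onto. It is injective by the gauge-invariant uniqueness theorem. We identify the two algebras.

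If $|\bt|\geq|\af|$, then $s_\bt^*(s_\af p_As_\af^*)s_\bt$ has the form $p_B$. The supports of the projections $s_\af p_As_\af^*$ generate the Boolean ring of compact open subsets of $X$. So for each compact open $D\subset X$ there is $n\geq1$ such that
\begin{equation}\label{eq-cyl}
\sm^n(D\cap Z_\bt)\in\{[B]:B\in\CB\}\quad\text{for all words $\bt$ of length $n$.}
\end{equation}

\section{Branched loops in labeled spaces}

\subsection{Branched loops}
A nonempty family $\CH\subset\CB$ is \emph{hereditary} if it is closed under finite unions, under passing to subsets in $\CB$, and under the maps $r(\cdot,a)$. It is \emph{saturated} if it contains every regular $A$ such that $r(A,a)\in\CH$ for all $a$. Let $\CH(B)$ be the smallest hereditary saturated family containing $B$.

\begin{dfn}\label{dfn-branched}
Let $A\in\CB$, let $F\subset\CA$ be finite, and let $\CH$ be hereditary and saturated. The pair $(A,F)$ is a \emph{branched loop modulo $\CH$} if $A\notin\CH$ and $A\setminus r(A,F)\in\CH$.
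\end{dfn}

For $\CH=\{\emptyset\}$ this says that $\emptyset\neq A\subset r(A,F)$; similar sets appear in \cite[Remark 3.6]{JKK}. There is no branched loop modulo any $\CH$ if and only if
\begin{equation}\label{eq-nobranched}
A\in\CH\big(A\setminus r(A,F)\big)\quad\text{for all $A\in\CB$ and all finite $F\subset\CA$.}
\end{equation}

The equivalence of (i) and (ii) in the next lemma is part of the known description of the gauge-invariant ideals \cite{CK}; compare \cite[Lemma 4.10]{JKK}.

\begin{lem}\label{lem-ideal}
For $A,B\in\CB$ the following are equivalent:
\begin{enumerate}
\item[(i)] $A\in\CH(B)$;
\item[(ii)] $p_A$ lies in the ideal generated by $p_B$;
\item[(iii)] every orbit that meets $[A]$ meets $[B]$.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $A$ satisfying (ii) form a hereditary saturated family, so (i) implies (ii). By \eqref{eq-orbit}, (ii) implies (iii).

Assume (iii). Each point of $[A]$ is mapped by some power of $\sm$ into a set $[r(B,\nu)]$. By compactness there are $C\in\CH(B)$ and a finite set $\Phi$ of words with
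\[
[A]\subset\bigcup_{\bt\in\Phi}\tau_\bt([C]).
\]
We show that such an inclusion forces $A\in\CH(B)$, by induction on the maximal length of a word in $\Phi$. If this length is $0$, then $A\subset C$.

Otherwise put $A'=A\setminus C$. Then $[A']\subset Z_F$, where $F$ is the set of first letters of words in $\Phi$. For any $A''\in\CB$, \eqref{eq-range} shows that $r(A'',a)\ne\emptyset$ exactly when $[A'']$ meets $Z_a$. Hence $A'$ is regular. Moreover $[r(A',a)]\subset\bigcup_{a\bt'\in\Phi}\tau_{\bt'}([C])$, so $r(A',a)\in\CH(B)$ by induction. Thus $A'$, and therefore $A$, lies in $\CH(B)$.
\end{proof}

In the setting of \cite{JKK}, the condition can be read directly from the graph. Let $A^\circ$ be the set of vertices of $A$ that receive no edge from $A$. Paths of length zero are allowed in the following statement.

\begin{prop}\label{prop-explicit}
Suppose that $(E,\CL,\CB)$ is set-finite and that $A_\sk\in\CB$ for all $A\in\CB$. Then $A\in\CH(B)$ if and only if there are $m,n\geq0$ with the following property.
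\begin{quote}
$(P_{m,n})$ Every path starting in $A$ that has length $n$, or is shorter and ends at a sink, ends at a vertex that can be reached from $B$ in at most $m$ steps.
\end{quote}
Condition \eqref{eq-nobranched} holds if and only if each $A\in\CB$ has this property with $B=A^\circ$, for some $m$ and $n$.
\end{prop}

\begin{proof}
Property $(P_{m,n})$ implies $(P_{m+1,n})$ and $(P_{m+1,n+1})$. It follows that the sets having the property for some $m,n$ form a hereditary family, and this family contains $B$. It is saturated, since a regular set contains no sinks and emits finitely many labels. So it contains $\CH(B)$.

Conversely, let $B_m$ be the set of vertices reached from $B$ in at most $m$ steps. By set-finiteness, $B_m\in\CH(B)$. If $A$ has $(P_{m,0})$, then $A\subset B_m$. If $A$ has $(P_{m,n})$ with $n\geq1$, then $A_\sk\subset B_m$, the set $A\setminus A_\sk$ is regular, and each $r(A,a)$ has $(P_{m,n-1})$. So $A\in\CH(B)$ by induction on $n$.

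The last assertion holds because $A^\circ\subset A\setminus r(A,F)$, with equality for $F=\CL(AE^1)$.
\end{proof}

\subsection{The dynamical condition}
For a system $(X,\sm)$, consider the following condition.
\begin{quote}
(W) For each compact open $D\subset U$, every orbit that meets $D$ also meets $D\setminus\sm(D)$.
\end{quote}

\begin{prop}\label{prop-translate}
A labeled space satisfies \eqref{eq-nobranched} if and only if its system satisfies {\rm(W)}.
\end{prop}

\begin{proof}
Assume (W). Given $A$ and $F$, put $D=[A]\cap Z_F$, so that $[A\setminus r(A,F)]=[A]\setminus\sm(D)$. Let $O$ be an orbit that meets $[A]$. If $O$ meets $D$, then it meets $[A]\setminus\sm(D)$ by (W). If $O$ misses $D$, then it misses $\sm(D)$, and the same conclusion holds. Now apply Lemma \ref{lem-ideal}.

Suppose that (W) fails for $D$ and an orbit $O$. Then $O\cap D$ is nonempty, and each of its points has a preimage in $O\cap D$. Choose a finite $F$ with $D\subset Z_F$, choose $n$ as in \eqref{eq-cyl}, and put
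\[
D'=\bigcup_{\bt\in F^n}D\cap Z_\bt.
\]
Then $\sm^n(D')=[A]$ for some $A\in\CB$. Going back $n$ steps inside $O\cap D$, we find a point of $O\cap D'$. Hence $O$ meets $[A]$.

Let $x\in O\cap[A]$, say $x=\sm^ny$ with $y\in O\cap D'$. Choose $y'\in D$ with $\sm y'=y$. Then $y'\in D'$, so the point $\sm^ny'=\sm^{n-1}y$ lies in $[A]\cap Z_F$. Therefore $x\in[r(A,F)]$. Thus $O$ misses $[A\setminus r(A,F)]$, and \eqref{eq-nobranched} fails by Lemma \ref{lem-ideal}.
\end{proof}

The next proof uses the gauge action in the same way as \cite{ES} and \cite[Theorem 4.2]{JKK}.

\begin{prop}\label{prop-necessary}
If $\FA=C^*(X,\sm)$ has stable rank one and $K_1(\FA)=0$, then {\rm(W)} holds.
\end{prop}

\begin{proof}
Let $D\subset Z_F$ be compact open, and let $I$ be the ideal generated by $1_{D\setminus\sm(D)}$. It is gauge-invariant. Partition $D\cap\sm(D)$ into compact open sets $D_a\subset\sm(D\cap Z_a)$, $a\in F$, and put $t=\sum_{a\in F}s_a1_{D_a}$. Then $t^*t=1_{D\cap\sm(D)}$ and $tt^*\leq1_D$.

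Let $p$ and $y$ be the images of $1_D$ and $t+1-1_D$ in $\widetilde\FA/I$, where $\widetilde\FA$ is the unitization. Then
\[
y^*y=1,\qquad\gm_z(y)=(zp+1-p)y.
\]
By hypothesis, $y$ is a limit of invertible elements with trivial $K_1$-class. Hence $y$ is a unitary, and for some $n$ there is a path of unitaries $y_\ld$ from $y\oplus1_n$ to $1$. The loops $z\mapsto\gm_z(y_\ld)y_\ld^*$ then contract the loop $z\mapsto(zp+1-p)\oplus1_n$.

By Bott periodicity, $[p]=0$ in $K_0(\widetilde\FA/I)$. The algebra $\widetilde\FA/I$ has stable rank one, so it is stably finite, and $p=0$. Thus $1_D\in I$, and \eqref{eq-orbit} gives (W).
\end{proof}

\section{AF labeled graph $C^*$-algebras}

In this section $(X,\sm)$ is a system and $\{s_a\}$ is a covariant family in a unital $C^*$-algebra $\FM\supset C_0(X)$.

\subsection{Exchanging edges}
Let $F\subset\CA$ be finite. Let $\CP$ be a finite family of compact open sets that contains $Z_a$ for each $a\in F$. Define
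\[
\CP_0=\CP,\qquad\CP_{n+1}=\CP_n\cup\{\sm(W\cap Z_a):W\in\CP_n,\ a\in F\}.
\]
Write $x\sim_ny$ if $x$ and $y$ belong to the same members of $\CP_n$. This equivalence relation has finitely many classes, all of them clopen. For $a\in F$,
\begin{equation}\label{eq-sim}
x\sim_{n+1}y\ \text{ and }\ x\in R_a\quad\Longrightarrow\quad y\in R_a\ \text{ and }\ \tau_ax\sim_n\tau_ay.
\end{equation}

\begin{dfn}\label{dfn-exchange}
An \emph{exchange of order $N\geq1$} for $(F,\CP)$ is an element $v\in\FM$ that implements a homeomorphism $\rho:V\to V'$ between disjoint compact open subsets of $Z_F$, such that $\rho(x)\sim_Nx$ for all $x\in V$ and
\begin{equation}\label{eq-sparse}
\sm_F^j(V\cup V')\cap V'=\emptyset\qquad(1\leq j\leq N).
\end{equation}
\end{dfn}

Given an exchange, let $\theta$ be the involution of $X$ that equals $\rho$ on $V$, $\rho^{-1}$ on $V'$, and the identity elsewhere. Put
\[
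u=1-1_{V\cup V'}+v-v^*,\qquad\sm'=\sm_F\circ\theta,\qquad s_a'=us_a\quad(a\in F).
\]
Then $u$ is a unitary with $ufu^*=f\circ\theta$, and $\theta$ preserves every member of $\CP_N$. So $(X,\sm')$ is a system with alphabet $F$, with the same sets $Z_a$ and $R_a$, and with $\tau_a'=\theta\circ\tau_a$. The elements $s_a'$ form a covariant family for it.

The following lemma is our version of Berg's technique. Note that \eqref{eq-sparse} allows $V$ to contain fixed points.

\begin{lem}\label{lem-exchange}
For each exchange of order $N$ there is a unitary $w\in\FM$ that commutes with $1_W$ for all $W\in\CP$ and satisfies
\[
\|ws_aw^*-s_a'\|\leq\pi/\sqrt N\qquad(a\in F).
\]
\end{lem}

\begin{proof}
Let $\FC_n$ be the commutant of $\{1_W:W\in\CP_n\}$ in $\FM$, and put $\phi(b)=\sum_{a\in F}s_abs_a^*$. Since $1_Ws_a=s_a1_{\sm(W\cap Z_a)}$, we have $\phi(\FC_{n+1})\subset\FC_n$. Since $R_a\in\CP_1$, the map $\phi$ is a $*$-homomorphism on $\FC_1$, and $s_ab=\phi(b)s_a$ for $b\in\FC_1$ and $a\in F$. Also $v\in\FC_N$, because $\rho(x)\sim_Nx$.

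Put $h=v-v^*$ and $u_t=e^{th}$ for $0\leq t\leq\pi/2$. As $h^2=-1_{V\cup V'}$, we have $u_{\pi/2}=u$. Let $\phi_t(b)=u_t\phi(b)u_t^*$. For $j\leq N$, the map $\phi_t^j$ is a $*$-homomorphism from $\FC_N$ to $\FC_{N-j}$. Moreover
\[
u_ts_ab=\phi_t(b)u_ts_a\qquad(b\in\FC_1,\ a\in F).
\]

The projection $\phi^j(1_{V'})$ is the indicator function of $\sm_F^{-j}(V')$. By \eqref{eq-sparse}, these sets are mutually disjoint for $1\leq j\leq N$, and they miss $V\cup V'$. Induction on $j$ gives $\phi_t^j(1_{V'})=\phi^j(1_{V'})$. Thus the partial isometries $\phi_t^j(v)$, $1\leq j\leq N$, have mutually orthogonal ranges. Their sum therefore has norm at most $\sqrt N$, and
\begin{equation}\label{eq-average}
\Big\|\frac1N\sum_{j=1}^N\phi_t^j(h)\Big\|\leq\frac2{\sqrt N}.
\end{equation}

Define skew-adjoint elements
\[
k_t=\sum_{j=0}^{N-1}\Big(1-\frac jN\Big)\phi_t^j(h)\in\FC_1.
\]
Then $h-k_t+\phi_t(k_t)=\frac1N\sum_{j=1}^N\phi_t^j(h)$. Let $w_t$ be the path of unitaries in $\FC_1$ with $w_0=1$ and $\frac d{dt}w_t=k_tw_t$. We have
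\[
\frac d{dt}\big(w_t^*u_ts_aw_t\big)=w_t^*\big(h-k_t+\phi_t(k_t)\big)u_ts_aw_t,
\]
and this has norm at most $2/\sqrt N$ by \eqref{eq-average}. Integrating over $[0,\pi/2]$ shows that $w=w_{\pi/2}$ has the required properties.
\end{proof}

\subsection{Removing short cycles}

\begin{prop}\label{prop-cycles}
Assume {\rm(W)}. For all $F$, $\CP$ and $N$, there is an exchange of order $N$ such that $\sm'$ has no cycle of length at most $N$.
\end{prop}

\begin{proof}
Let $\Pi$ be the union of the cycles of $\sm_F$ of length at most $N$. It is compact. Let $\Omega$ be the set of $x\in Z_F$ for which there is a word $\mu$ over $\CA$, with last letter $b$ say, such that
\begin{equation}\label{eq-Omega}
|\mu|>N,\qquad\tau_\mu x\sim_Nx,\qquad\tau_bx\notin\Pi.
\end{equation}
A word that works at $x$ also works near $x$, so $\Omega$ is open.

We claim that $\Omega$ meets every cycle $\Delta\subset\Pi$. Let $O$ be the orbit containing $\Delta$. The points of $O\setminus\Delta$ are not periodic, and each of them is eventually mapped into $\Delta$. Call the first point of $\Delta$ that it reaches its \emph{entry point}.

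Since $\Delta=\sm(\Delta)$, condition (W) shows that every compact open neighborhood of $\Delta$ in $U$ meets $O\setminus\Delta$. So there are points $y_n\in O\setminus\Delta$ that converge to some $z\in\Delta$ and have a common entry point $z'$. Going backwards around $\Delta$, choose a word $\nu$ with $|\nu|>N$ and $\tau_\nu z=z'$. For large $n$, the point $\tau_\nu y_n$ is defined and $\tau_\nu y_n\sim_Nz'$. It first reaches $\Delta$ at $z'$, after more than $N$ steps. Hence $z'\in\Omega$, which proves the claim.

The open set $\bigcup_{j<N}\sm^{-j}(\Omega)$ thus covers $\Pi$. By compactness, some compact open $\Omega_0\subset\Omega$ meets every cycle in $\Pi$. Choose words $\mu(x)$ satisfying \eqref{eq-Omega} and depending locally constantly on $x\in\Omega_0$. Then $\rho(x)=\tau_{\mu(x)}x$ defines a local homeomorphism from $\Omega_0$ to $Z_F$.

For $z\in\Omega_0\cap\Pi$, the point $\rho(z)$ has entry point $z$ and reaches it after exactly $|\mu(z)|>N$ steps. So, for $V=\Omega_0\cap\Pi$ and $V'=\rho(V)$, the map $\rho$ is injective on $V$, the sets $V$ and $V'$ are disjoint, and
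\begin{equation}\label{eq-both}
\sm_F^j(V\cup V')\cap V'=\emptyset,\qquad\sm_F^j(V')\cap V=\emptyset\qquad(1\leq j\leq N).
\end{equation}
By compactness and local injectivity of $\rho$, these properties persist when $V$ is replaced by a small enough compact open neighborhood of $\Omega_0\cap\Pi$ in $\Omega_0$. Fix such a $V$. Then
\[
v=\sum_\mu s_\mu1_{\{x\in V:\,\mu(x)=\mu\}}
\]
is an exchange of order $N$.

Suppose that $\sm'$ has a cycle of length at most $N$. We distinguish three cases.
\begin{itemize}
\item The cycle misses $V\cup V'$. Then it is a cycle of $\sm_F$, which is impossible because $V$ meets every cycle in $\Pi$.
\item The cycle contains a point $x\in V$. By \eqref{eq-both}, the next $N$ points on it are $\sm_F^j(\rho x)$ for $1\leq j\leq N$, and none of them lies in $V$. So it does not return to $x$ in time.
\item The cycle misses $V$ and contains a point $x\in V'$. After $x$ it follows the points $\sm_F^j(\rho^{-1}x)$ until it next meets $V'$. By \eqref{eq-both}, this takes more than $N$ steps.
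\end{itemize}
Each case gives a contradiction.
\end{proof}

\subsection{Cutting long paths}
Fix $F$, $\CP$ and $N$. The next definition describes points above $x$ from which an exchange can assemble a finite past for $x$.

\begin{dfn}\label{dfn-cap}
A \emph{cap} at $x\in Z_F$ consists of finite sets $S$ and $T$ of words over $\CA$, with $\epsilon\in T$, and a bijection $\kappa:S\to T\setminus\{\epsilon\}$, such that:
\begin{enumerate}
\item[(C1)] $\tau_\mu x$ is defined for all $\mu\in T$, and $S=\{a\mu:a\in F,\ \mu\in T,\ \tau_\mu x\in R_a\}$;
\item[(C2)] $\tau_{\kappa(\ld)}x\sim_N\tau_\ld x$ for all $\ld\in S$;
\item[(C3)] the lengths of distinct words in $T$ differ by at least $N+2$.
\end{enumerate}
\end{dfn}

A cap at $x$ is also a cap at all points near $x$.

\begin{lem}\label{lem-cap}
If {\rm(W)} holds, then every line in $Z_F$ contains a point that has a cap.
\end{lem}

\begin{proof}
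Let $(x_n)$ be a line in $Z_F$. Let $z$ be a cluster point of $x_n$ as $n\to-\infty$, and let $O$ be the orbit of $z$. Fix $m$ with $x_m\sim_{N+1}z$, and put $x=x_m$. We first observe that
\begin{equation}\label{eq-copy}
\text{for each $y\in O$ there are arbitrarily long words $\mu$ with $\tau_\mu x\sim_{N+1}y$.}
\end{equation}
Indeed, write $y=\tau_\nu\sm^kz$. For infinitely many $n<m-k$, the point $x_n$ is so close to $z$ that $\tau_\nu\sm^kx_n$ is defined and $\sim_{N+1}$-equivalent to $y$. This point is mapped to $x$ by $\sm^{|\nu|+m-n-k}$.

Next we list the $\sim_N$-classes that lie in $Z_F$ and meet $O$ as $Q_1,\dots,Q_l$, and choose $y_i\in Q_i\cap O$, in such a way that
\begin{equation}\label{eq-order}
\sm_F^{-1}(y_i)\subset Q_1\cup\dots\cup Q_{i-1}.
\end{equation}
Suppose that $Q_1,\dots,Q_{i-1}$ have been chosen, and let $D$ be the union of the remaining classes. By (W) there is $y_i\in O\cap(D\setminus\sm(D))$. Let $Q_i$ be its class. The $\sm_F$-preimages of $y_i$ lie in $O\cap(Z_F\setminus D)$, which gives \eqref{eq-order}. With $y_{l+1}=z$, the inclusion \eqref{eq-order} also holds for $i=l+1$.

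We build $T$ recursively. Each word $\mu$ placed in $T$ is given a \emph{rank} $i$ such that $\tau_\mu x\sim_{N+1}y_i$. We start with $\epsilon$, of rank $l+1$. Suppose that $\mu$ has rank $i$, that $a\in F$, and that $\tau_\mu x\in R_a$. By \eqref{eq-sim} and \eqref{eq-order},
\[
\tau_{a\mu}x\sim_N\tau_ay_i\sim_Ny_j\quad\text{for some }j<i.
\]
Using \eqref{eq-copy}, add to $T$ a word $\kappa(a\mu)$ of rank $j$ that is longer by at least $N+2$ than every word chosen so far. Do this once for each such pair $(a,\mu)$. Every word gives rise to at most $|F|$ new words, all of smaller rank. So the process stops, and it produces a cap at $x$.
\end{proof}

We need a form of Krieger's marker lemma \cite{Kr} for non-invertible maps. Sets of this kind also occur in Borel dynamics; compare \cite{CM}.

\begin{lem}\label{lem-marker}
Suppose that $\CA$ is finite. Let $\Gamma\subset Z_F$ be a compact open set that meets every path $x_0,\dots,x_\ell$ in $Z_F$. Suppose that $\sm$ has no cycle of length at most $M+\ell$. Then there is a compact open set $C\subset\Gamma$ that meets every line in $Z_F$ and satisfies $\sm^j(C)\cap C=\emptyset$ for $1\leq j\leq M$.
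\end{lem}

\begin{proof}
As $U$ is compact, preimages of compact open sets are compact open. Put $M'=M+\ell$, and call $W$ \emph{sparse} if $\sm^j(W)\cap W=\emptyset$ for $1\leq j\leq M'$. Cover $Z_F$ by sparse compact open sets $W_1,\dots,W_k$. Define $B_0=\emptyset$ and
\[
B_{i}=\sm^{-M'}(B_{i-1})\cup W_i',\qquad\text{where}\quad W_i'=W_{i}\setminus\bigcup_{j=0}^{2M'}\sm^{-j}(B_{i-1}).
\]
Suppose that $B_{i-1}$ is sparse. Then both parts of $B_i$ are sparse. If a point of one part reached the other part within $M'$ steps, then a point of $W_i'$ would reach $B_{i-1}$ within $2M'$ steps, which is impossible. So $B_i$ is sparse.

A line that meets $B_{i-1}$ also meets $\sm^{-M'}(B_{i-1})$. A line that meets $W_i$ and misses $B_{i-1}$ meets $W_i'$. Hence the sparse set $B=B_k$ meets every line in $Z_F$.

Let $C$ be the set of $x\in\Gamma$ for which there is $j$ with $0\leq j\leq\ell$ such that $\sm^jx\in B$ and $\sm^ix\notin\Gamma$ for $0<i\leq j$. It is compact open. If a line in $Z_F$ meets $B$ at $x_n$, then the last of the points $x_{n-\ell},\dots,x_n$ that lies in $\Gamma$ belongs to $C$.

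Finally, suppose that $x$ and $\sm^qx$ both lie in $C$, where $1\leq q\leq M$, with exponents $j$ and $j'$. Then $j<q$, because $\sm^qx\in\Gamma$. So $\sm^jx$ and $\sm^{q+j'}x$ lie in $B$, and $0<q+j'-j\leq M'$. This contradicts the sparseness of $B$.
\end{proof}

\begin{prop}\label{prop-cut}
Suppose that $\CA$ is finite, and that a compact open set $\Gamma\subset Z_F$ and integers $L,\ell\geq0$ satisfy the following:
\begin{enumerate}
\item[(i)] each point of $\Gamma$ has a cap in which the words of $T$ have length at most $L$;
\item[(ii)] $\Gamma$ meets every path $x_0,\dots,x_\ell$ in $Z_F$;
\item[(iii)] $\sm$ has no cycle of length at most $L+N+1+\ell$.
\end{enumerate}
Then there is an exchange of order $N$ for $(F,\CP)$ such that $C_0(X)$ and the elements $s_a'$, $a\in F$, lie in an AF subalgebra of $\FM$.
\end{prop}

\begin{proof}
Take $C$ from Lemma \ref{lem-marker} with $M=L+N+1$. Then the points $\tau_\mu x$ with $x\in C$ and $|\mu|\leq M$ are distinct for distinct pairs $(x,\mu)$. Partition $C$ into finitely many compact open sets $C_i$ so that each $C_i$ lies in a single set $Z_{a_i}$ and has a common cap $(S_i,T_i,\kappa_i)$ as in (i). Put
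\[
V=\bigcup_i\bigcup_{\mu\in T_i\setminus\{\epsilon\}}\tau_\mu(C_i),\qquad V'=\bigcup_i\bigcup_{\ld\in S_i}\tau_\ld(C_i),\qquad v=\sum_i\sum_{\ld\in S_i}s_\ld1_{C_i}s_{\kappa_i(\ld)}^*.
\]

We check that $v$ is an exchange of order $N$. By (C3), $S_i\cap T_i=\emptyset$, so the sets $C$, $V$ and $V'$ are disjoint. By (C2), $V$ and $V'$ lie in $Z_F$, and $v$ implements a homeomorphism $V\to V'$ that preserves $\sim_N$-classes. Suppose that $\sm_F^jy\in V'$ with $1\leq j\leq N$. Then $y=\tau_\nu x$, where $x\in C_i$ and $|\nu|=|\mu|+1+j\leq M$ for some $\mu\in T_i$. By (C3), no word in $S_i\cup T_i$ has this length. Hence $y\notin V\cup V'$, and \eqref{eq-sparse} holds.

Now consider the compact open set
\[
D=(Z_F\setminus C)\cup\{\tau_\mu x:x\in C,\ 1\leq|\mu|\leq L+1\}.
\]
It is disjoint from $C$. A line through a point of the second set meets $C$, and so does every line in $Z_F$. Hence $D$ contains no line. By Lemma \ref{lem-AF}(ii), there is an AF subalgebra $\FB$ that contains $1$, $C_0(X)$ and all the $1_Ds_a$. It contains $s_\mu1_{C_i}$ for $|\mu|\leq L+1$, so it contains $v$ and $u$.

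Put $K=C\cup V$. By (C1), $V'=\sm_F^{-1}(K)$. Define
\[
t_0=1-1_K,\qquad t_{i,\mu}=s_\mu1_{C_i}s_{a_i}\quad(\mu\in T_i).
\]
The range projections of these partial isometries are orthogonal with sum $1$, and their initial projections lie in $\FB$. Let $\FB'$ be the AF algebra that they define by Lemma \ref{lem-AF}(i). It contains each $f\in C_0(X)$, since $f=\sum_tt(t^*ft)t^*$.

For $a\in F$ we have $u1_C=1_C$, and hence
\[
s_a'=u1_{V'}s_a+1_Cs_a+u1_{Z_F\setminus(C\cup V')}s_a.
\]
We show that each of the three terms lies in $\FB'$. The first is
\[
-v^*s_a=-\sum_i\sum_{\mu:\,a\mu\in S_i}s_{\kappa_i(a\mu)}1_{C_i}s_\mu^*=-\sum_i\sum_{\mu:\,a\mu\in S_i}t_{i,\kappa_i(a\mu)}t_{i,\mu}^*.
\]
Since $C\cap V'=\emptyset$, the set $\sm(C)$ misses $K$. So the second term is $\sum_{i:\,a_i=a}t_{i,\epsilon}t_0^*$.

The third term, call it $b$, lies in $\FB$ because $Z_F\setminus C\subset D$. Its initial projection is supported in $\sm(Z_F\setminus V')$, and its range projection is supported in $\theta(Z_F\setminus(C\cup V'))=Z_F\setminus K$. Both sets miss $K$, so $b=t_0bt_0^*\in\FB'$.
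\end{proof}

\subsection{The characterization}

\begin{thm}\label{thm-dyn}
For a system $(X,\sm)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $C^*(X,\sm)$ is AF;
\item[(ii)] $C^*(X,\sm)$ has stable rank one and trivial $K_1$-group;
\item[(iii)] condition {\rm(W)} holds.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (i) $\Rightarrow$ (ii) is standard, and (ii) $\Rightarrow$ (iii) is Proposition \ref{prop-necessary}. Assume (W), and let $\FM$ be the unitization of $C^*(X,\sm)$. Fix $F$, $\CP$ and $N$. We will find an AF subalgebra of $\FM$ that contains $1_W$ for $W\in\CP$, and contains a contraction within $2\pi/\sqrt N$ of $s_a$ for each $a\in F$. As $F$, $\CP$ and $N$ are arbitrary, Bratteli's local criterion \cite[Theorem 2.2]{Br} then shows that $\FM$ is AF. Hence so is its ideal $C^*(X,\sm)$.

\smallskip
\emph{Step 1: choosing the caps.} The set of points that have a cap is open, so it is an increasing union of compact open sets. By Lemma \ref{lem-cap} and a diagonal argument, one of these sets, say $\Gamma$, meets every line in $Z_F$. So there is $\ell$ such that $\Gamma$ meets every path $x_0,\dots,x_\ell$ in $Z_F$.

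Finitely many caps suffice for all points of $\Gamma$. Let $L$ bound the lengths of the words in their sets $T$, and let $F^+\supset F$ be a finite set containing all letters of these words. Put
\[
\CP^+=\CP_N\cup\{\Gamma\}\cup\{Z_a:a\in F^+\},\qquad N^+=L+N+1+\ell,
\]
and let $\sim_n^+$ denote the relations defined by $(F^+,\CP^+)$.

\smallskip
\emph{Step 2: the first exchange.} Apply Proposition \ref{prop-cycles} and Lemma \ref{lem-exchange} to $F^+$, $\CP^+$ and $N^+$. We obtain a system $(X,\sm')$ with alphabet $F^+$ and no cycle of length at most $N^+$, together with a covariant family $\{s_a'\}$. We also obtain a unitary $w_1$, commuting with $1_W$ for $W\in\CP$, such that $\|w_1s_aw_1^*-s_a'\|\leq\pi/\sqrt N$ for $a\in F$.

We check that $(X,\sm')$ satisfies the hypotheses of Proposition \ref{prop-cut}. The involution $\theta$ preserves the members of $\CP_N$. So $\sm$ and $\sm'$ define the same family $\CP_N$, and hence the same relation $\sim_N$.

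Let $\mu$ be a word over $F^+$ with $|\mu|\leq N^+$. Recall that $\tau_a'=\theta\circ\tau_a$ and that $\theta$ preserves $\sim^+_{N^+}$-classes. By \eqref{eq-sim} and induction on $|\mu|$, the point $\tau_\mu'x$ is defined exactly when $\tau_\mu x$ is, and then
\[
\tau_\mu'x\sim^+_{N^+-|\mu|}\tau_\mu x.
\]
In particular these two points are $\sim_N$-equivalent, and both or neither of them lie in $\Gamma$. It follows that the chosen caps are also caps for $\sm'$. It also follows that a $\sm'$-path $x_0,\dots,x_\ell$ in $Z_F$ meets $\Gamma$, because the $\sm$-path with the same letters and the same last point does.

\smallskip
\emph{Step 3: the second exchange.} Apply Proposition \ref{prop-cut} and Lemma \ref{lem-exchange} to the system $(X,\sm')$ and the family $\{s_a'\}$. We obtain partial isometries $s_a''$, $a\in F$, lying in an AF algebra $\FB'\supset C_0(X)$. We also obtain a unitary $w_2$, commuting with $1_W$ for $W\in\CP$, such that $\|w_2s_a'w_2^*-s_a''\|\leq\pi/\sqrt N$.

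Put $w=w_2w_1$. The AF algebra $w^*\FB'w$ contains $1_W$ for $W\in\CP$, and $\|s_a-w^*s_a''w\|\leq2\pi/\sqrt N$ for $a\in F$.
\end{proof}

\begin{thm}\label{thm-main}
For a labeled space $(E,\CL,\CB)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $C^*(E,\CL,\CB)$ is AF;
\item[(ii)] $C^*(E,\CL,\CB)$ has stable rank one and trivial $K_1$-group;
\item[(iii)] there is no branched loop modulo any hereditary saturated family;
\item[(iv)] $p_A$ lies in the ideal generated by $p_{A\setminus r(A,F)}$, for all $A\in\CB$ and all finite $F\subset\CA$.
\end{enumerate}
In particular, a simple algebra $C^*(E,\CL,\CB)$ is AF if and only if there are no nonempty $A\in\CB$ and finite $F\subset\CA$ with $A\subset r(A,F)$.
\end{thm}

\begin{proof}
Conditions (iii) and (iv) are equivalent by Lemma \ref{lem-ideal}. They are equivalent to (W) by Proposition \ref{prop-translate}, so Theorem \ref{thm-dyn} applies. The last statement follows from (iv).
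\end{proof}

\begin{remark}\label{rmk-JKK}
The main theorems of \cite{JKK} are special cases. If (a) holds, then the paths in $E$ with all vertices in a given $A$ have bounded length. So every vertex of $A$ is reached from $A^\circ$ in boundedly many steps, and Proposition \ref{prop-explicit} applies with $n=0$. Thus (a) implies (c).

Next suppose that $A\notin\CH$ and $A\setminus r(A,\af)\in\CH$ for a labeled path $\af$. Let $F$ be the set of letters of $\af$, and put $A'=\bigcup_{0\leq i<|\af|}r(A,\af_1\cdots\af_i)$. Then $A'\setminus r(A',F)\subset A\setminus r(A,\af)$, so $(A',F)$ is a branched loop modulo $\CH$. For $\CH=\{\emptyset\}$ this gives (c) $\Rightarrow$ (d). For $A=r(\af^m)$ and $\CH=\CH(A\setminus r(A,\af))$ it gives \cite[Theorem 1.3]{JKK}: the algebra is not AF unless $p_{r(\af^m)}$ lies in the ideal generated by $p_{r(\af^m)\setminus r(\af^{m+1})}$.
\end{remark}

\section{Simple labeled graph $C^*$-algebras}

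\subsection{AF algebras with long paths}

\begin{ex}\label{ex-main}
Fix a sequence $\omega=\omega_0\omega_1\cdots$ in $\{0,1\}$. Let $E^0=\mathbb Z$, with the following labeled edges:
\[
\begin{array}{ll}
n\xrightarrow{\ c_n\ }n+1&(n<0),\\[2pt]
n\xrightarrow{\ \omega_n\ }n+1&(n\geq0),\\[2pt]
2^k\xrightarrow{\ b\ }(4j+3)2^k\qquad&(j,k\geq0).
\end{array}
\]
Here $b$ and the $c_n$ are distinct new letters. The graph has no sinks or sources. No vertex receives two edges with the same label, so $(E,\CL,\bEz)$ is weakly left-resolving.

Every edge goes to a larger integer, and each $r(a)$ is bounded below. Hence every member of $\bEz$ is bounded below. It follows that the labeled space is set-finite and receiver set-finite. It also follows that $\min A\in A^\circ$ for every nonempty $A\in\bEz$.

We claim that $A\in\CH(B)$ for all nonempty $A,B\in\bEz$. Choose $k$ with $2^k\geq\min B$. From $\min B$ we can walk to $2^k$, follow an edge labeled $b$, and then walk fewer than $2^{k+2}$ further steps. In this way every integer greater than or equal to $3\cdot2^k$ is reached from $B$ in boundedly many steps. All sufficiently long paths from $A$ end at such integers, so the claim follows from Proposition \ref{prop-explicit}.

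Taking $B=A^\circ$, we see from Theorem \ref{thm-main} that $C^*(E,\CL,\bEz)$ is AF. It is also simple. Indeed, each ideal is generated by projections, and a projection $p$ is homotopic to $\gm_z(p)$, so each ideal is gauge-invariant. A nonzero ideal therefore contains some $p_B\neq0$, by the gauge-invariant uniqueness theorem. By the claim it contains every $p_A$, and hence every $s_a$.

For every $\omega$, condition (a) fails with $A=r(0)\cup r(1)=\{1,2,\dots\}$ and $K=1$. We now make two choices of $\omega$.

(1) If $\omega=000\cdots$, then the letter $0$ is a repeatable path. So (c) does not imply (b).

(2) Let $\omega$ be the Morse sequence, which contains no block $\af\af\af$ \cite{GH}; it is also used in \cite[Example 4.9]{JKK}. Then there is no repeatable path. A word in the letters $0$ and $1$ is not repeatable, by the choice of $\omega$. A letter $c_n$ occurs at most once on any path. An edge labeled $b$ that starts at $2^k$ ends at a multiple of $2^k$ that is not a power of $2$. So at least $2^k$ other edges come before the next $b$, and the value of $k$ increases strictly along a path. Hence no word containing $b$ is repeatable. Thus (b) and (c) hold, while (a) fails.
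\end{ex}

\begin{remark}
In case (1), the elements $s_0^n$ are nonzero and have different gauge degrees. So $s_0$ lies in no finite dimensional subalgebra, and the perturbations of Section 4 cannot be avoided.

If we also delete the negative vertices, the same argument gives a simple AF algebra over the alphabet $\{0,b\}$, with unit $s_0s_0^*+s_bs_b^*$. Its system is a local homeomorphism defined on the whole of a compact space. So surjectivity cannot be dropped from the dichotomy of \cite{CT,GHK}. The groupoid of this system is not AF, because the compact set $\{(x,1,\sm x):x\in X\}$ lies in no compact subgroupoid. Other AF algebras arising from non-AF groupoids are given in \cite{MS,KW}.
\end{remark}

\subsection{A trichotomy}
We use two facts about a second countable Hausdorff \'etale groupoid $G$ with totally disconnected unit space. If $C^*(G)$ is simple, then $C^*(G)=C^*_r(G)$, and $G$ is minimal and topologically principal \cite{BCFS}. In that case $C^*(G)$ is purely infinite if and only if every nonzero projection in $C_0(G^{(0)})$ is infinite in $C^*(G)$ \cite{BCS}.

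\begin{thm}\label{thm-simple}
Let $\FA$ be the $C^*$-algebra of a system or of a labeled space. If $\FA$ is simple, then exactly one of the following holds:
\begin{enumerate}
\item[(i)] $\FA$ is AF;
\item[(ii)] $\FA$ is stably isomorphic to the crossed product of a minimal homeomorphism of the Cantor set;
\item[(iii)] $\FA$ is purely infinite.
\end{enumerate}
\end{thm}

\begin{proof}
The algebras in (ii) are stably finite and have $K_1=\mathbb Z$, so the three cases exclude one another. Write $\FA=C^*(X,\sm)$, and suppose that $\FA$ is neither AF nor purely infinite.

Every orbit is dense. By Theorem \ref{thm-dyn}, there is therefore a nonempty compact open $D\subset U$ with $D\subset\sm(D)$. There is also a nonempty compact open set $B$ such that $1_B$ is finite. After shrinking $B$ and moving it by a map $\tau_\nu\sm^k$, we may assume that $B\subset D$.

Let $x\in B$. There are points $x=x_0,x_{-1},x_{-2},\dots$ in $D$ with $\sm x_{n-1}=x_n$. Let $z$ be a cluster point of this sequence. Its orbit meets $B$, say $\tau_\nu\sm^kz\in B$. Then $\tau_\nu x_{n+k}\in B$ for some $n<-k$, and a positive power of $\sm$ maps this point to $x$.

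Hence the first return map $\sm_B$ of $B$ is onto $B$. It is a local homeomorphism defined on an open subset of $B$. So it has a continuous right inverse $\rho:B\to B$, given by maps $\tau_{\mu_i}$ on the members $B_i$ of a finite clopen partition of $B$. The isometry $\sum_is_{\mu_i}1_{B_i}$ of $1_B\FA1_B$ implements $\rho$. Since $1_B$ is finite, $\rho(B)=B$. Thus $\sm_B=\rho^{-1}$ is a homeomorphism of $B$.

Suppose that $x,y\in B$ and $\sm^mx=\sm^ny$. Increasing $m$ and $n$ by the same amount, we may assume that this point lies in $B$. It follows that the reduction of $G(X,\sm)$ to $B$ is the transformation groupoid of $\sm_B$. So
\[
1_B\FA1_B\cong C(B)\rtimes_{\sm_B}\mathbb Z.
\]
This corner is simple, so $\sm_B$ is minimal and $B$ is infinite. Hence $B$ is a Cantor set. The corner is full, so it is stably isomorphic to $\FA$ by \cite{Bn}.
\end{proof}

\end{document}
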